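\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\Hd}{\mathbf{H}_\delta}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Xp}{\mathbf{X}_{\mathrm{prim}}}
\newcommand{\fra}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
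\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}

\title[Weak admissibility and the Tate module]
{Delta Theory of Anderson Modules:\\ Weak admissibility and the Tate module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we use delta characters to attach a weakly admissible
$z$-isocrystal with Hodge--Pink structure to every abelian Anderson module $E$.
It is a strict sub-object of the crystalline realization of $E$, and its Galois
representation is dual to the rational Tate module of $E$ modulo its inertia
invariants. Pandit and Saha had proved weak admissibility for Drinfeld modules
and identified the representation for the Carlitz module.

Our object is the delta isocrystal of a Hasse--Schmidt prolongation of $E$. It
is $\Hd(E)$ itself when the coefficient ring acts on $\Lie(E)$ by scalars. In
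general the prolongation cannot be omitted, and its order is optimal. The
Pandit--Saha structure on $\Hd(E)$ is weakly admissible exactly when $\Lie(E)^*$
has rank one. Some weakly admissible structure with the same $\Fil^0$ and
$\Fil^1$ always exists, but it cannot be chosen functorially, and it need not
give a subquotient of the dual Tate module.
\end{abstract}

\maketitle

\section{Introduction}

Buium's delta characters \cite{Bu} are arithmetic counterparts of the Manin maps
of an abelian variety. Borger and Saha \cite{BS2} assembled them into a filtered
module with a Frobenius operator. For abelian schemes, Gurney, Pandit and Saha
\cite{GPS} proved that this operator is rationally bijective. Pandit \cite{Pa}
identified the resulting isocrystal with the part of crystalline cohomology
generated by the invariant differentials (see also \cite{MS}).

In equal characteristic the construction is due to Borger and Saha \cite{BS1} for
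Drinfeld modules, and to Pandit and Saha \cite{PS1} for abelian Anderson modules
$E$. In \cite{PS2}, Pandit and Saha show that it gives a $z$-isocrystal $\Hd(E)$
and put a Hodge--Pink structure on it. They prove weak admissibility when $E$ is
a Drinfeld module. By the theory of Genestier--Lafforgue \cite{GL} and Hartl
\cite{H1} this yields a Galois representation, which they identify for the
Carlitz module. They also anticipate a general comparison with crystalline
cohomology that respects Hodge--Pink structures.

In the present article we treat weak admissibility, the crystalline comparison
and the Galois representation for all abelian Anderson modules. The expected
statements are false for $\Hd(E)$ in general. They become true, with no
hypothesis on $E$, once $E$ is replaced by a prolongation with respect to the
hyperderivatives of the base ring.

\subsection{Notation and setup}
Let $A$ be the ring of functions regular away from a point $\infty$ on a smooth,
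projective, geometrically connected curve over $\FF_q$. Fix a maximal ideal $\fp$
with residue field of order $\hat q=q^f$, and $z\in\fp\setminus\fp^2$. Let
$l\supset\FF_{\hat q}$ be a perfect field, $R=l[[\pi]]$ and $K=l((\pi))$, with
valuation $v$. The characteristic map
$\theta:A\subset\FF_{\hat q}[[z]]\to R$ sends $z$ to $\pi$. Put
\[
L=l((z)),\qquad \ep=z-\pi,\qquad B^+=K[[\ep]],\qquad B=K((\ep)).
\]
We embed $L$ in $B^+$ by $z\mapsto\pi+\ep$. Reduction modulo $\ep$ identifies $L$
with $K$. The automorphism $\phi$ of these rings fixes $z$ and $\pi$ and is the
$\hat q$-power map on $l$.

An \emph{admissible} $A$-module of dimension $d$ is a $\pi$-formal $\FF_q$-module
scheme $G\simeq\hG^d$ over $R$ with an action $a\mapsto\vp_a$ of $A$ such that
each $D\vp_a-\theta(a)$ is nilpotent on $\Lie(G)$. Let $M(G)$ be the module of
$\FF_q$-linear homomorphisms $G\to\hG$, and let $\cA$ be the $\pi$-adic completion
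of $A\otimes_{\FF_q}R$. We call $G$ an \emph{abelian Anderson module} of rank $r$
if $M(G)$ is projective of rank $r$ over $\cA$. This includes the completions of
abelian Anderson modules over $\operatorname{Spec}R$.

Throughout, $E\neq0$ is an abelian Anderson module of rank $r$ and dimension $d$.
Put $Z=D\vp_z-\pi$, and let $\nu\le d$ be the least positive integer with
$Z^\nu=0$. The module $\Lie(E)^*$ of $A$-linear forms on $\Lie(E)$ has rank
$h=d-\operatorname{rank}Z\geq1$. We write $V=V_\fp(E)$ for the rational Tate
module and $I\subset\mathrm{Gal}(K^{\mathrm{sep}}/K)$ for the inertia group.

For admissible $G$, let $J^nG$ be the $n$-th arithmetic jet space, and let
$i:N^nG\to J^nG$ be the kernel of $J^nG\to G$. The delta characters of order at
most $n$ form the module $\bX_n(G)=\Hom_A(J^nG,\hG)$. As in \cite{BS1,PS2}, set
\[
\Hd(G)=\varinjlim_n\ \Hom_A(N^nG,\hG)_K\big/\,i^*\phi^*\bX_{n-1}(G)_K .
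\]
We regard this as an $L$-vector space. The lateral Frobenius induces a
$\phi$-semilinear operator $\fra^*$ on it. The classes of the $i^*\Theta$, for
delta characters $\Theta$, form the subspace $\Xp(G)_K$.

\subsection{Statement of main results}
Define the hyperderivatives $\partial_j$ of $K$ by
\[
T(c)=c(\pi+t)=\sum_{j\ge0}\partial_j(c)\,t^j .
\]
The \emph{Hasse--Schmidt prolongation} of order $k$ is given by
$E^{[k]}(C)=E(C[t]/t^{k+1})$, where $C[t]/t^{k+1}$ is an $R$-algebra through $T$.
It is an admissible $A$-module, and $E^{[0]}=E$. To a row vector
$\lambda\in K^{1\times d}$ we attach the linear form
\begin{equation}\label{sharp}
\lambda^\sharp(y)=\sum_{j<\nu}(-1)^j
\bigl(\text{coefficient of $t^j$ in }T(\lambda Z^j)\,y\bigr)
\end{equation}
on $\Lie(E^{[k]})_K=(K[t]/t^{k+1})^d$, for $k\ge\nu-1$. We will show that
$\lambda^\sharp$ is the derivative, in the zeroth Witt coordinate, of some
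$\Theta_\lambda\in\bX_n(E^{[k]})_K$. The class $\vartheta(\lambda)$ of
$i^*\Theta_\lambda$ in $\Hd(E^{[k]})$ depends only on $\lambda$. Define
\begin{equation}\label{qdelta}
\fq_\delta=\Hd(E^{[k]})\otimes_LB^+\ +\
\Bigl\{\sum_{j<\nu}\vartheta(\lambda Z^j)\otimes\ep^{-j-1}
\ :\ \lambda\in K^{1\times d}\Bigr\}.
\end{equation}
This definition involves only delta characters. Let $D(E)$ be the crystalline
realization of $E$ with its Hodge--Pink structure (Section \ref{crys}). Our main
result is the following.

\begin{theorem}\label{main}
Let $E$ be any abelian Anderson module over $R$, and let $k\ge\nu-1$.
\begin{enumerate}
\item The triple $(\Hd(E^{[k]}),\fra^*,\fq_\delta)$ is a weakly admissible
$z$-isocrystal with Hodge--Pink structure, with Hodge and Newton numbers equal to
$d$. It is independent of $k$ and functorial in $E$. It contains $\Hd(E)$, and
its $\Fil^1$ is $\Xp(E)_K$.
\item It is canonically isomorphic to the smallest weakly admissible sub-object
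of $D(E)$ with \'etale quotient.
\item Its Galois representation is $(V/V^I)^\vee$.
\item There is an extension $\tilde E$ of $E^{[k]}$ by $\hG^r$ such that
$\Hd(\tilde E)$, with the lattice $\Hd(\tilde E)\otimes_LB^++\fq_\delta$, is
isomorphic to $D(E)$. Its Galois representation is all of $V^\vee$.
\end{enumerate}
\end{theorem}

Let $e=\ord_z\det(\fra^*\mid\Hd(E))$, and put
\[
\fq_{\mathrm{PS}}=\Hd(E)\otimes_LB^++\Xp(E)_K\otimes_L\ep^{-e}B^+ .
\]
The lattice of \cite{PS2} is the $\phi$-twist of this one. In the normalization
of Section \ref{HP}, the object attached to $E$ in \cite{PS2} is therefore
$(\Hd(E^\phi),\fra^*,\fq_{\mathrm{PS}})$, where $E^\phi$ is the base change of
$E$ along $\phi$. The twist does not affect weak admissibility, and it is trivial
if $l=\FF_{\hat q}$.

\begin{corollary}\label{strict}
Suppose that $A$ acts on $\Lie(E)$ through $\theta$. Then $\Hd(E)$ is weakly
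admissible for the lattice $\Hd(E)\otimes_LB^++\Xp(E)_K\otimes_L\ep^{-1}B^+$,
with Galois representation $(V/V^I)^\vee$.

In particular, a Drinfeld module has $e=1$ and splitting number $r-\dim V^I$. The
representation constructed in \cite{PS2} is the dual of
$V_\fp(E^\phi)/V_\fp(E^\phi)^I$.
\end{corollary}

We also compute the characteristic polynomial of Frobenius without any assumption
on the splitting number (Corollary \ref{weil}). Our next result describes what
holds in general if one does not prolong. Call a Hodge--Pink structure on $\Hd(E)$
\emph{compatible} if it contains $\Hd(E)\otimes_LB^+$ and has $\Fil^1=\Xp(E)_K$.

\begin{theorem}\label{unprol}
Let $E$ be any abelian Anderson module over $R$.
\begin{enumerate}
\item $\Hd(E)$ is canonically the sub-isocrystal of $D(E)$ generated by $\Fil^1$,
and $h\le e\le d$.
\item $(\Hd(E),\fra^*,\fq_{\mathrm{PS}})$ is weakly admissible if and only if
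$h=1$.
\item $\Hd(E)$ has a compatible weakly admissible Hodge--Pink structure.
\end{enumerate}
\end{theorem}

Finally, the prolongation in Theorem \ref{main} is necessary.

\begin{theorem}\label{sharpness}
Let $A=\FF_q[z]$ and $R=\FF_q[[\pi]]$.
\begin{enumerate}
\item For every $\nu\geq2$ there is an $E$ with this value of $\nu$ such that
$\dim\Hd(E^{[k]})<\dim V/V^I$ for all $k<\nu-1$.
\item There is an $E$ of rank $2$ for which $\Hd(E)$ is not weakly admissible with
the structure induced from $D(E)$. Moreover, no weakly admissible structure on
this $\Hd(E)$ gives a subquotient of $V^\vee$.
\item Compatible weakly admissible structures on the $\Hd(E)$ cannot be chosen
functorially in $E$.
\end{enumerate}
All the modules used here are abelian Anderson modules over
$\operatorname{Spec}R$.
\end{theorem}

Theorem \ref{unprol}(1) is the analog of Pandit's theorem \cite{Pa}, whose proof
uses the universal vectorial extension. We instead expand delta characters in
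logarithms, as Buium does \cite{Bu}, and describe $D(E)$ by quasi-logarithms,
following Katz's treatment of Dieudonn\'e modules \cite{Ka}. Hyperderivatives of
logarithms have been used in transcendence theory \cite{BD,NP}. The module
$\tilde E$ is a quasi-periodic extension in the sense of \cite{BP}. The new point
is that the Hodge--Pink lattice is the span of the logarithms, and that
hyperderivatives extract its Laurent coefficients. Delta characters of $E$ alone
detect only the elements with a simple pole. All our results are rational: we do
not compare integral structures.

\section{Local shtukas, quasi-logarithms and arithmetic jet spaces}

\subsection{Hodge--Pink structures}\label{HP}
A \emph{$z$-isocrystal} is a finite-dimensional $L$-vector space $D$ with a
bijective $\phi$-semilinear map $F$. Put $\fp_D=D\otimes_LB^+$. A
\emph{Hodge--Pink structure} is a $B^+$-lattice $\fq\subset D\otimes_LB$. In
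\cite{GL,H1,HK,PS2} the lattice lies in $\phi^*D\otimes_LB$; we transport it by
the linearization $\phi^*D\simeq D$ of $F$.

We mostly meet lattices containing $\fp_D$. Such a lattice amounts to a
$B^+$-submodule of finite length
\[
Q=\fq/\fp_D\ \subset\ \cP(D):=D\otimes_LB/B^+=\bigoplus_{j\ge0}D\otimes\ep^{-j-1}.
\]
Then $\Fil^0=D$ and $\Fil^1\otimes\,\ep^{-1}=Q\cap(D\otimes\ep^{-1})$. A
sub-isocrystal $D'$ with the induced lattice $\fq\cap(D'\otimes_LB)$ is a
\emph{strict} sub-object. Its Hodge and Newton numbers are
\begin{equation}\label{tH}
t_H(D')=\dim_K\bigl(Q\cap\cP(D')\bigr),\qquad t_N(D')=\ord_z\det(F\mid D').
\end{equation}
Weak admissibility means that $t_H(D')\le t_N(D')$ for all $D'$, with equality
for $D'=D$. A weakly admissible object is \emph{\'etale} if $\fq=\fp_D$.

Let $\hat\sigma$ be the endomorphism of $R[[z]]$ that fixes $z$ and is the
$\hat q$-power map on $R$. A \emph{local shtuka} is a finite free $R[[z]]$-module
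$\hat M$ with an isomorphism
$\hat\tau:\hat\sigma^*\hat M[1/\ep]\to\hat M[1/\ep]$. We use the following known
results. Sections of \cite{HK} are numbered as in the arXiv version.

\smallskip\noindent
(A) (\cite[Lemme 6.4]{GL}, \cite[Lemma 2.3.1]{H1}, \cite[\S5]{HK}.) Let
$D=(\hat M/\pi\hat M)[1/z]$. Let $U$ be the matrix of $\hat\tau$ in a basis, let
$U_n=U\hat\sigma(U)\cdots\hat\sigma^{n-1}(U)$, and let $\bar U_n$ be its
reduction modulo $\pi$. Then
\begin{equation}\label{xi}
\xi=\lim_{n\to\infty}\bar U_nU_n^{-1}
\end{equation}
converges coefficientwise in $\ep$. It defines a functorial isomorphism
$\xi:\hat M\otimes B\to D\otimes_LB$ that carries
$\hat\tau(\hat\sigma^*\hat M\otimes B^+)$ onto $\fp_D$. The Hodge--Pink structure
of $\hat M$ is $\fq_D=\xi(\hat M\otimes B^+)$.

\smallskip\noindent
(B) (\cite{GL}, \cite[Theorems 2.2.5 and 2.5.3]{H1}, \cite[\S\S5--6]{HK}.) This
construction is an equivalence from local shtukas up to isogeny to weakly
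admissible objects. The latter form an abelian category, in which kernels and
images are strict sub-objects.

\smallskip\noindent
(C) (\cite[\S4]{HK}.) The Galois representation
$\VV(D)=(\hat M\otimes K^{\mathrm{sep}}((z)))^{\hat\tau=1}$ is an
$\FF_{\hat q}((z))$-form of $\hat M\otimes K^{\mathrm{sep}}((z))$. The functor
$\VV$ is fully faithful.

\smallskip
By (A) and (C), $\VV$ preserves ranks of morphisms, so it is exact. By (A), $D$
is \'etale exactly when $U\in\mathrm{GL}(R[[z]])$. Hence, by Lang's theorem and
Hensel's lemma, the \'etale objects correspond to the unramified representations.
For such an object, $\VV(D)=(D\otimes_L\bar l((z)))^{F=1}$.

\subsection{The crystalline realization}\label{crys}
Write $\tau$ for the $q$-power map and $M=M(E)$. The local shtuka of $E$ is
$\hat M=M\otimes_{\cA}R[[z]]$ with $\hat\tau=\tau^f$ \cite[\S2]{HK}. Its weakly
admissible object is
\[
D(E)=\bar M\otimes_{A\otimes l}L,\qquad \bar M=M/\pi M,\qquad F=\tau^f .
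\]
The cokernel of $\hat\tau$ is dual to $\Lie(E)$. So $\fq_D\supset\fp_D$ and
$t_H=t_N=d$. Since $F$ preserves an $l[[z]]$-lattice, every sub-isocrystal and
every quotient of $D(E)$ has $t_N\ge0$.

We have $\VV(D(E))\simeq V^\vee$ by \cite[\S6]{H2} and \cite[\S4]{HK}. These
references work over $\operatorname{Spec}R$, but only the finite free $R$-modules
$M/\fp^nM$ enter. Indeed, the geometric points of $E[\fp^n]$ are the
$R\{\tau\}$-linear maps $M/\fp^nM\to K^{\mathrm{sep}}$.

Let $J\subset A\otimes K$ be the ideal generated by the $a-\theta(a)$. Since $z$
is a separating element, the $J$-adic completion of $A\otimes K$ is $B^+$. In
particular, a $J$-power torsion element that is killed by $\ep$ is killed by $J$.

\subsection{Quasi-logarithms}
Let $G$ be admissible of dimension $d$, and fix coordinates on it. Let $\cS(G)$ be
the space of formal series $g=\sum_{n\ge0}g_n\tau^n$ with $g_n\in K^{1\times d}$.
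The ring $A\otimes K$ acts on it by $(a\otimes c)g=c\,g\circ\vp_a$. The submodule
$M(G)_K$ consists of the series with $g_n\to0$, and it is complete for
$v(g)=\min v(g_n)$. Put
\[
\cL(G)=\{g:\ v(g_n)\ge-C(n+1)\text{ for some $C$ and all $n$}\},\qquad
\cC(G)=\cL(G)/M(G)_K .
\]
We write $[g]$ for the class of $g$ in $\cC(G)$. A superscript $\ge b$ denotes the
series with $g_n=0$ for $n<b$.

Let $u$ be an $\FF_q$-linear homomorphism $\hG^{d'}\to G$ that vanishes modulo
$\pi$. Then $\tau^nu$ is divisible by $\pi^{q^n}$. So for $g\in\cL(G)^{\ge b}$
with constant $C$ we have
\begin{equation}\label{rigid}
g\circ u\in M(\hG^{d'})_K,\qquad
v(g\circ u)\ge\inf_{n\ge b}\bigl(q^n-C(n+1)\bigr).
\end{equation}
Thus the pullback on $\cC$ along a homomorphism depends only on its reduction
modulo $\pi$.

Let $\bar\vp_a$ be the reduction of $\vp_a$, viewed over $R$ through $l\subset R$.
The $\bar\vp_a$ define a second action of $A$ on $\cL(G)$, the \emph{constant
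action}. We write
\[
\ep g=g\circ\vp_z-\pi g,\qquad \ep_0g=g\circ\bar\vp_z-\pi g .
\]
By \eqref{rigid}, the two actions agree on $\cC(G)$.

\begin{lemma}\label{div}
The operator $\ep$ is bijective on $\cS(G)^{\ge1}$, on $\cL(G)^{\ge1}$, and on
$M(G)_K^{\ge1}/M(G)_K^{\ge b}$ for $b\geq1$. The operator $\ep_0$ is bijective on
$\cL(G)$.
\end{lemma}

\begin{proof}
Write $\vp_z=\sum A_j\tau^j$. The equation $\ep g=m$ reads
\[
g_n\bigl(A_0^{(q^n)}-\pi\bigr)=m_n-\sum_{j<n}g_jA_{n-j}^{(q^j)},
\]
where the superscripts denote entrywise powers. For $n\ge1$, the matrix on the
left is $\pi^{q^n}-\pi$ plus an integral nilpotent matrix. It is therefore
invertible, with inverse of valuation at least $-d$. This gives the first and
third assertions about $\ep$. If $v(m_n)\ge-C(n+1)$ with $C\ge d$, induction gives
$v(g_n)\ge-C(n+1)-d$, which proves the second. For $\ep_0$, the reduction of $A_0$
is nilpotent, so the same argument applies for all $n\ge0$.
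\end{proof}

Let $\Omega(G)$ be the $\ep$-power torsion of $\cS(G)$. The operator $\ep$ is
nilpotent on the space of linear terms. So Lemma \ref{div} shows that each
$\lambda\in K^{1\times d}$ is the linear term of a unique
$\ell_\lambda\in\Omega(G)$, and that $\ell_\lambda\in\cL(G)$. This series is
$\lambda\circ\log_G$. The bijection $\lambda\mapsto\ell_\lambda$ is
$A\otimes K$-linear, so $\Omega(G)$ is $J$-power torsion. Hence
\[
\omega(G):=\ker(\ep\mid\Omega(G))\simeq\Lie(G)^*_K
\]
is the space of all $A$-linear series from $G$ to $\hG$.

Define operators on $\cL(G)$ and on $\cC(G)$ by
\[
Fg=\sum_n\phi(g_n)\tau^{n+f},\qquad \partial_jg=\sum_n\partial_j(g_n)\tau^n,
\qquad Tg=\sum_j(\partial_jg)\,t^j .
\]
They commute with pullback along homomorphisms defined over $l$. By
\eqref{rigid}, on $\cC$ they commute with all pullbacks, and in particular with
$A$. Clearly $F$ is injective on $\cC(G)$.

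\subsection{Delta characters}
We recall the following from \cite{BS1} and \cite[\S2]{PS2}. The jet space $J^nG$
has Witt coordinates $x_0,\dots,x_n$, in which the $\FF_q$-module structure is
componentwise. The ghost components
\[
w_m=\sum_{j\le m}\pi^jx_j^{(\hat q^{m-j})}:\ J^nG\longrightarrow G^{\phi^m}
\]
are $A$-linear, and $N^nG$ is defined by $x_0=0$. The pullbacks $\phi^*$ and
$\fra^*$ are $\phi$-semilinear. They satisfy $\phi^*w_m=w_{m+1}$ for $m\ge0$ and
$\fra^*w_m=w_{m+1}$ for $m\ge1$.

\begin{proposition}\label{kappa}
Let $G$ be admissible, and suppose that
$\mathcal H=\sum_{m\ge0}F^m[\omega(G)]\subset\cC(G)$ has finite dimension over $K$.
\begin{enumerate}
\item There is a functorial isomorphism $\kappa:\Hd(G)\to\mathcal H$ with
$\kappa\fra^*=F\kappa$.
\item The derivatives in $x_0$ of the elements of $\varinjlim\bX_n(G)_K$ are
exactly the $\mu\in\Lie(G)_K^*$. If $\Theta$ has derivative $\mu$, then
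$\kappa(i^*\Theta)=[\ell_\mu]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $K$, the ghost map is an $\FF_q$-linear polynomial map with polynomial
inverse. So the $A$-linear formal series on $J^nG$ and on $N^nG$ are,
respectively,
\[
\Theta=\sum_{m=0}^n\ell_m^{\phi^m}(w_m),\qquad
\Psi=\sum_{m=1}^n\ell_m^{\phi^m}(w_m),
\]
with uniquely determined $\ell_m\in\omega(G)$. Such a series is a $K$-multiple of
a character exactly when its coefficients tend to zero.

Each of these series is a sum of series in the separate variables $x_j$. For
$j\ge1$, the part in $x_j$ has coefficients tending to zero, by \eqref{rigid}. The
part of $\Theta$ in $x_0$ is $\sum F^m\ell_m$. Therefore
\begin{align*}
\Hom_A(N^nG,\hG)_K&=\{(\ell_1,\dots,\ell_n)\},\\
\bX_n(G)_K&=\Bigl\{(\ell_0,\dots,\ell_n):\ \sum_{m=0}^nF^m[\ell_m]=0\Bigr\}.
\end{align*}
In this description $i^*$ drops $\ell_0$, while $\phi^*$ and $\fra^*$ raise every
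index by one.

Put $\kappa(\Psi)=-\sum_{m\ge1}F^m[\ell_m]$. This is functorial and satisfies
$\kappa\fra^*=F\kappa$. As $F$ is injective, $\kappa(\Psi)=0$ if and only if
$\sum_{m\geq1} F^{m-1}[\ell_m]=0$, that is, $\Psi\in i^*\phi^*\bX_{n-1}(G)_K$. So
$\kappa$ embeds $\Hd(G)$ with image $F\mathcal H$. Since $\mathcal H$ is
finite-dimensional and $\phi$ is bijective, $F\mathcal H=\mathcal H$. This proves
(1).

The equality $F\mathcal H=\mathcal H$ also shows that every $\ell_0\in\omega(G)$
occurs in some $\Theta\in\bX_n(G)_K$. The derivative of $\Theta$ in $x_0$ is the
linear term of $\ell_0$, and $\kappa(i^*\Theta)=[\ell_0]$. This proves (2).
\end{proof}

\section{The map $\rho$}

In this section we express the Hodge--Pink structure of $E$ through
quasi-logarithms. From now on $D=D(E)$ and $Q=\fq_D/\fp_D$.

Let $\cQ(E)$ be the $J$-power torsion of $\cC(E)$. It is stable under $F$, since
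$\phi$ fixes $\theta(A)$. It is also stable under the $\partial_j$. Indeed, if
$(a-\theta(a))^n$ kills $[g]$, then $(a-T\theta(a))^n$ kills $T[g]$, and so
$(a-\theta(a))^{n+j}$ kills $\partial_j[g]$. The same argument applies to the
$\ep$-power torsion.

Extend $T$ to a ring homomorphism $B\to B[[t]]$ by
$T(\sum c_n\ep^n)=\sum T(c_n)(\ep-t)^n$. It fixes $L$ and sends $B^+$ into
$B^+[[t]]$. We obtain operators $F=F\otimes\phi$ and
$\partial_j=1\otimes\partial_j$ on $\cP(D)$. For $x\in D$,
\begin{equation}\label{partial}
\partial_j(x\otimes\ep^{-n-1})=\binom{n+j}{j}\,x\otimes\ep^{-n-j-1}.
\end{equation}

\begin{theorem}\label{rho}
There is a functorial $B^+$-linear isomorphism $\rho:\cQ(E)\to\cP(D)$, depending
only on the special fiber of $E$, such that:
\begin{enumerate}
\item $\rho$ commutes with $F$ and with all $\partial_j$;
\item $\ell\mapsto\rho[\ell]$ is an isomorphism from $\Omega(E)$ onto $Q$.
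\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_0$ be $M$ with the constant action, so that
$M_0=\bar M\otimes_{A\otimes l}\cA$. The $J$-adic completion of $M_{0,K}$ is
$\fp_D$. Let $\mathrm{pr}:M_{0,K}\to\fp_D$ be the natural map. It is continuous
modulo each $\ep^n$, because the image of $M_0$ in $\fp_D/\ep^n\fp_D$ is a finite
$R$-module.

By Lemma \ref{div}, $[g]\mapsto\ep_0^ng$ is an $A\otimes K$-linear isomorphism
from the kernel of $\ep^n$ on $\cC(E)$ onto $M_{0,K}/\ep_0^nM_{0,K}$. For $[g]$ in
this kernel, put
\begin{equation}\label{rhodef}
\rho[g]=\ep^{-n}\,\mathrm{pr}(\ep_0^ng)\in\cP(D).
\end{equation}
This does not depend on $n$. Taking $J$-primary parts shows that $\rho$ restricts
to an isomorphism $\cQ(E)\to\cP(D)$. It is functorial by \eqref{rigid}.

(1) The classes $[\ep_0^{-n}m]$ with $m\in\bar M\subset M_0$ span the $\ep$-power
torsion of $\cC(E)$ over $K$, and $\rho[\ep_0^{-n}m]=m\otimes\ep^{-n}$. On
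$\cL(E)$ we have $F\ep_0=\ep_0F$ and $T\ep_0=(\ep_0-t)T$. Also $Fm=\tau^fm$ and
$Tm=m$. Hence
\[
F(\ep_0^{-n}m)=\ep_0^{-n}\tau^fm,\qquad T(\ep_0^{-n}m)=(\ep_0-t)^{-n}m .
\]
These are the formulas for $F$ and $T$ on $m\otimes\ep^{-n}$. On both sides, $F$
and $T$ are semilinear for the maps $\phi$ and $T$ of $K$. This proves (1).

(2) As $M$ is projective, there is an $\cA$-linear map $s:M\to M_0$ that reduces
to the identity modulo $\pi$. It is an isomorphism. Let $n\ge1$ and $b=fn$. The
linearization of $\tau^b$ on $M$ is injective with image $M^{\ge b}$. So the
formula
\[
s_n(c\,\tau^bm)=c\,\tau^bs(m)\qquad(c\in R,\ m\in M)
\]
defines an $\cA$-linear map $s_n:M^{\ge b}\to M_0$, and
\begin{equation}\label{close}
s_n(m)\equiv m \pmod{\pi^{q^b}M}\qquad(m\in M^{\ge b}).
\end{equation}
After completing at $J$ and inverting $\ep$, it extends to
$s_n:\hat M\otimes B\to D\otimes_LB$. Choose a basis of $\hat M$ that $s$ carries
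to a constant basis. In this basis $s_n$ has matrix $\bar U_nU_n^{-1}$, so
$s_n\to\xi$ by \eqref{xi}. By Lemma \ref{div}, $M_K^{\ge1}$ and $M_K^{\ge b}$ have
the same $J$-adic completion. Hence every $s_n$, and therefore $\xi$, maps
$M_K^{\ge1}$ into $\fp_D$.

Write $\ell_\lambda=\ell'+\ell''$, where $\ell'$ consists of the terms of
$\tau$-degree less than $b$. Since $\ep^\nu\ell_\lambda=0$, the element
\[
m_n=\ep^\nu\ell'=-\ep^\nu\ell''
\]
lies in $M_K^{\ge b}$. It satisfies $v(m_n)\ge-Cb$ with $C$ independent of $n$.
Now
\[
\ep_0^\nu\ell''+s_n(m_n)=(\ep_0^\nu-\ep^\nu)\ell''+\bigl(s_n(m_n)-m_n\bigr).
\]
The first term on the right is a fixed $R$-linear combination of the series
$\ell''\circ(\bar\vp_{z^j}-\vp_{z^j})$ with $j\le\nu$. It tends to zero as
$n\to\infty$, by \eqref{rigid}. The second term tends to zero by \eqref{close}.
Since $[\ell_\lambda]=[\ell'']$, formula \eqref{rhodef} gives
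\[
\rho[\ell_\lambda]=-\lim_n\ep^{-\nu}s_n(m_n)=-\lim_ns_n(\ell')
=-\lim_ns_n(\lambda)=-\xi(\lambda)
\]
in $\ep^{-\nu}\fp_D/\fp_D$. The third equality holds because
$\ell'-\lambda\in M_K^{\ge1}$.

Finally, $Q$ is the image under $\xi$ of $M_K=K^{1\times d}\oplus M_K^{\ge1}$, so
it consists of the classes $\xi(\lambda)$. Thus $\Omega(E)$ maps onto $Q$, and
both have dimension $d$.
\end{proof}

\section{The $z$-isocrystal $\Hd(E^{[k]})$ and its Hodge--Pink structure}

Define the Laurent coefficients $c_j(\lambda)\in D$ by
$\rho[\ell_\lambda]=\sum_jc_j(\lambda)\otimes\ep^{-j-1}$. Since
$\ep\ell_\lambda=\ell_{\lambda Z}$, we have $c_j(\lambda)=c_0(\lambda Z^j)$. So
Theorem \ref{rho} gives
\begin{equation}\label{Q}
Q=\Bigl\{\sum_{j<\nu}c_0(\lambda Z^j)\otimes\ep^{-j-1}
\ :\ \lambda\in K^{1\times d}\Bigr\}.
\end{equation}
Let $W\subset D$ be the $L$-span of all the $c_0(\lambda)$, and let
$D^\circ=\sum_{m\geq0}F^mW$. Then $D^\circ$ is the smallest sub-isocrystal with
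$Q\subset\cP(D^\circ)$. We will show that $\Hd(E^{[k]})\simeq D^\circ$ for
$k\ge\nu-1$.

\subsection{Logarithms of the prolongation}
Use the coordinates $y=y_0+y_1t+\dots+y_kt^k$ on $E^{[k]}$. If
$\vp_a=\sum A_n\tau^n$ on $E$, then $a$ acts on $E^{[k]}$ by
$y\mapsto\sum T(A_n)y^{(q^n)}$. The derivative of this map is $T(A_0)$, and
$T(A_0)-\theta(a)$ is nilpotent because it is so modulo $t$. Hence $E^{[k]}$ is
admissible. The map $g\mapsto g(y_0)$ embeds $\cC(E)$ in $\cC(E^{[k]})$,
compatibly with $A$ and $F$.

For $g\in\cL(E)$ and $0\le j\le k$, let $g^{[j]}\in\cS(E^{[k]})$ be the
coefficient of $t^j$ in $\sum_nT(g_n)y^{(q^n)}$. Put $g^{[-1]}=0$. As $T$ is a
ring homomorphism with $T(\pi)=\pi+t$, we have
\begin{equation}\label{leib}
\ep\,(g^{[j]})=(\ep g)^{[j]}+g^{[j-1]} .
\end{equation}
Moreover $y^{(q^n)}=y_0^{(q^n)}$ as soon as $q^n>k$. So
$g^{[j]}-(\partial_jg)(y_0)$ is a polynomial, and
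\begin{equation}\label{class}
[g^{[j]}]=\partial_j[g].
\end{equation}

\begin{proposition}\label{Wk}
For every $k\ge0$ we have $[\omega(E^{[k]})]\subset\cQ(E)$, and
$\rho[\omega(E^{[k]})]=W_k\otimes\ep^{-1}$ for a subspace $W_k\subset W$. We have
$W_0=\Fil^1D$. If $k\ge\nu-1$, then $\lambda^\sharp$ is $A$-linear,
\begin{equation}\label{extract}
\rho[\ell_{\lambda^\sharp}]=c_0(\lambda)\otimes\ep^{-1},
\end{equation}
and $W_k=W$.
\end{proposition}

\begin{proof}
By \eqref{leib}, the series $\ell_\lambda^{[j]}$ lie in $\Omega(E^{[k]})$. Let
$\lambda$ run through the standard basis and $j$ through $0,\dots,k$. The linear
terms of these series are then the coordinates of $E^{[k]}$, so the series form a
basis of $\Omega(E^{[k]})$. By \eqref{class} and Theorem \ref{rho},
$[\Omega(E^{[k]})]$ lies in $\cQ(E)$, and its image under $\rho$ is contained in
the $K$-span of the $\partial_jQ$.

The module $\cP(W)$ contains $Q$ and is stable under the $\partial_j$, by
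\eqref{partial}. So it contains $\rho[\Omega(E^{[k]})]$. The subspace
$\rho[\omega(E^{[k]})]$ is killed by $\ep$, and hence lies in
$W\otimes\ep^{-1}$. For $k=0$ it is the kernel of $\ep$ on $Q$, by Theorem
\ref{rho}(2). Thus $W_0=\Fil^1D$.

Now let $k\ge\nu-1$, and consider
\[
g=\sum_{j<\nu}(-1)^j(\ep^j\ell_\lambda)^{[j]} .
\]
By \eqref{leib}, the sum for $\ep g$ telescopes to
$\pm(\ep^\nu\ell_\lambda)^{[\nu-1]}=0$. The linear term of $g$ is
$\lambda^\sharp$. So $\lambda^\sharp$ is $A$-linear and
$g=\ell_{\lambda^\sharp}$.

By \eqref{class}, $\rho[g]=\Pi\rho[\ell_\lambda]$, where
$\Pi=\sum_{j\geq0}(-1)^j\partial_j\circ\ep^j$ is the usual Taylor projector. By
\eqref{partial},
\[
\Pi(x\otimes\ep^{-n-1})=\sum_{j=0}^n(-1)^j\binom nj\,x\otimes\ep^{-n-1}.
\]
This equals $x\otimes\ep^{-1}$ for $n=0$ and vanishes for $n>0$. Formula
\eqref{extract} follows, and with it $W_k=W$.
\end{proof}

\subsection{The comparison map}

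\begin{theorem}\label{compare}
For every $k\ge0$, $(\Hd(E^{[k]}),\fra^*)$ is a $z$-isocrystal, and there is a
functorial embedding of $z$-isocrystals
\[
\iota_k:\Hd(E^{[k]})\longrightarrow D
\]
with image $\sum_{m\geq0}F^mW_k$. These embeddings are compatible with the
truncations $E^{[k+1]}\to E^{[k]}$, and $\iota_0(\Xp(E)_K)=\Fil^1D$.

If $k\ge\nu-1$, then $\fq_\delta$ is a well-defined Hodge--Pink structure, and
$\iota_k$ identifies $(\Hd(E^{[k]}),\fra^*,\fq_\delta)$ with the strict sub-object
$D^\circ$.
\end{theorem}

\begin{proof}
By Proposition \ref{Wk} and Theorem \ref{rho}(1), $\rho$ identifies
$\sum F^m[\omega(E^{[k]})]$ with $(\sum F^mW_k)\otimes\ep^{-1}$. This space is
finite-dimensional, so Proposition \ref{kappa} applies. Define $\iota_k$ by
$\rho\kappa(\Psi)=\iota_k(\Psi)\otimes\ep^{-1}$. The assertions of the first
paragraph follow from Propositions \ref{kappa} and \ref{Wk}.

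Let $k\ge\nu-1$. By Proposition \ref{kappa}(2) and \eqref{extract}, the character
$\Theta_\lambda$ exists, its class $\vartheta(\lambda)$ depends only on $\lambda$,
and $\iota_k\vartheta(\lambda)=c_0(\lambda)$. Comparing \eqref{qdelta} with
\eqref{Q}, we see that $\iota_k(\fq_\delta)$ is the preimage of
$Q\subset\cP(D^\circ)$ in $D^\circ\otimes_LB$. This preimage is
$\fq_D\cap(D^\circ\otimes_LB)$.
\end{proof}

\section{Weak admissibility and Galois representations}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{compare}, we may work with $D^\circ$ in (1)--(3).

(1) Since $Q\subset\cP(D^\circ)$, we have $t_H(D^\circ)=d$. As $D$ is weakly
admissible and $t_N(D/D^\circ)\ge0$,
\[
d=t_H(D^\circ)\le t_N(D^\circ)\le t_N(D)=d .
\]
The inequalities for the strict sub-objects of $D^\circ$ are inherited from $D$.
So $D^\circ$ is weakly admissible. It has the same $Q$ as $D$, and hence the same
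$\Fil^1$. The remaining assertions are contained in Theorem \ref{compare}.

(2) A quotient $D/D'$ in the category of weakly admissible objects is \'etale
exactly when $Q$ maps to zero in $\cP(D/D')$. This means that $Q\subset\cP(D')$,
that is, $D^\circ\subset D'$.

(3) The quotient $\VV(D/D^\circ)$ of $V^\vee$ is unramified. Conversely, any
unramified quotient of $V^\vee$ is $\VV(D'')$ for an \'etale object $D''$. By (C),
the quotient map comes from a morphism $D\to D''$. This morphism is surjective, so
it kills $D^\circ$ by (2). Hence $\VV(D/D^\circ)$ is the largest unramified
quotient of $V^\vee$, which is $(V^I)^\vee$. By exactness,
\[
\VV(D^\circ)=\ker\bigl(V^\vee\to(V^I)^\vee\bigr)=(V/V^I)^\vee .
\]

(4) Choose $g_1,\dots,g_r\in\cL(E)$ whose classes lie in $\cQ(E)$ and map under
$\rho$ to a basis of $D\otimes\ep^{-1}$. These classes are killed by $J$, so
\[
\eta_j(a)=g_j\circ\vp_a-\theta(a)g_j\in M_K\qquad(a\in A).
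\]
We have $\eta_j(ab)=\eta_j(a)\circ\vp_b+\theta(a)\eta_j(b)$, and $A$ is a finitely
generated $\FF_q$-algebra. So after scaling the $g_j$, all $\eta_j(a)$ lie in $M$.
Let $a\in A$ act on $\tilde E=E^{[k]}\times\hG^r$ by
\[
(y,(u_j)_j)\longmapsto\bigl(\vp_a(y),\ (\theta(a)u_j+\eta_j(a)(y_0))_j\bigr).
\]
In the formal coordinates $y$ and $u_j-g_j(y_0)$, this is the product action.
Hence $\tilde E$ is admissible, and $\omega(\tilde E)$ is spanned by
$\omega(E^{[k]})$ and the series $u_j-g_j(y_0)$. It follows that
$\rho[\omega(\tilde E)]=D\otimes\ep^{-1}$. By Proposition \ref{kappa}, $\iota_k$
extends to an isomorphism $\Hd(\tilde E)\simeq D$. It carries the stated lattice
to $\fp_D+\iota_k(\fq_\delta)=\fq_D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strict}]
Here $\nu=1$, so we may take $k=0$. Then $\lambda^\sharp=\lambda$, and
\eqref{qdelta} is the stated lattice. For a Drinfeld module we get $e=t_N=d=1$, so
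$\fq_\delta=\fq_{\mathrm{PS}}$. The splitting number equals $\dim\Hd(E)$
\cite[\S9]{BS1}. Now apply Theorem \ref{main}(3) to $E$ and to $E^\phi$.
\end{proof}

The next corollary extends the last theorem of \cite{PS2}, which concerns Drinfeld
modules of splitting number $r$.

\begin{corollary}\label{weil}
Suppose that $[l:\FF_{\hat q}]=n$ is finite, and let $k\ge\nu-1$. Let $P(X)$ be
the Weil polynomial of the special fiber, that is, the characteristic polynomial
of $\tau^{fn}$ on $\bar M$. Let $\Frob_l$ be the arithmetic Frobenius. Then
\[
P(X)=\det\bigl(X-(\fra^*)^n\mid\Hd(E^{[k]})\bigr)\cdot
\det\bigl(X-\Frob_l\mid V^I\bigr).
\]
\end{corollary}

\begin{proof}
The polynomial $P$ is the characteristic polynomial of $F^n$ on $D$. Put
$D''=D/D^\circ$. The space $(V^I)^\vee=(D''\otimes_L\bar l((z)))^{F=1}$ is a form
of $D''\otimes_L\bar l((z))$ and is fixed by $(F^n|_{D''})\otimes\Frob_l$. So
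$\Frob_l^{-1}$ has on $(V^I)^\vee$ the characteristic polynomial of $F^n|_{D''}$.
The same is then true of $\Frob_l$ on $V^I$.
\end{proof}

\section{The cases of lower order}

\subsection{Hodge--Pink structures on $\Hd(E)$}
Write $H=\Hd(E)$ and $X=\Xp(E)_K$, and view both inside $D$ through $\iota_0$.

\begin{proof}[Proof of Theorem \ref{unprol}]
(1) By Theorem \ref{compare}, $H$ is generated by $X=\Fil^1D$. This space has
dimension $h$, by Theorem \ref{rho}(2). Since
$X\otimes\ep^{-1}\subset Q\cap\cP(H)$, the induced structure satisfies
$h\le t_H(H)\le t_N(H)=e\le d$.

(2) For $\fq_{\mathrm{PS}}$ we have $t_H(H)=he$ and $t_N(H)=e\ge1$. So weak
admissibility forces $h=1$. Conversely, let $h=1$. A proper sub-isocrystal
$D'\subset H$ does not contain the generating line $X$. Hence
$t_H(D')=0\le t_N(D')$.

(3) For a $B^+$-submodule $Q'\subset\cP(H)$ of finite length, put
$t_{Q'}(D')=\dim_K(Q'\cap\cP(D'))$. Consider those $Q'$ such that
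\[
Q'\cap(H\otimes\ep^{-1})=X\otimes\ep^{-1}\quad\text{and}\quad
t_{Q'}(D')\le t_N(D')\ \text{ for all sub-isocrystals }D'\subset H .
\]
The module $X\otimes\ep^{-1}\subset Q$ is one of them, and all have dimension at
most $e$. Choose one of maximal dimension. Call $D'$ \emph{tight} if
$t_{Q'}(D')=t_N(D')$. We must show that $H$ is tight.

We have
\[
t_{Q'}(D_1+D_2)+t_{Q'}(D_1\cap D_2)\ge t_{Q'}(D_1)+t_{Q'}(D_2),
\]
and the corresponding relation for $t_N$ is an equality. So a sum of tight
sub-isocrystals is tight, and there is a largest one, $D_0$. Suppose that
$D_0\ne H$. Let $Y=\{y\in\cP(H):\ep y\in Q'\}$, and consider its subspaces
\[
Y_1=Q'+H\otimes\ep^{-1},\qquad Y_2=Y\cap\bigl(Q'+\cP(D_0)\bigr).
\]
Since $\dim Y=\dim Q'+\dim H$, the subspace $Y_1$ has codimension $h\ge1$. If
$Y_2=Y$, then $Y$ and $Q'=\ep Y$ have the same image in $\cP(H/D_0)$. This image
is then zero, as $\ep$ is nilpotent on it. That is impossible, because
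$Y\supset H\otimes\ep^{-1}$. So both subspaces are proper, and we can choose
$y\in Y\setminus(Y_1\cup Y_2)$.

The module $Q''=Q'+Ky$ has the same intersections as $Q'$ with $H\otimes\ep^{-1}$
and with $\cP(D_0)$. Any $D'\not\subset D_0$ is not tight, so
$t_{Q''}(D')\le t_{Q'}(D')+1\le t_N(D')$. This contradicts the maximality of $Q'$.
\end{proof}

The rest of this section proves Theorem \ref{sharpness}. Let $A=\FF_q[z]$ and
$R=\FF_q[[\pi]]$, so that $\phi$ is the identity.

\subsection{The order $\nu-1$ is optimal}
Let $Z_0$ be a nilpotent Jordan block of size $\nu$, and define $E$ by
\[
\vp_z=\pi+\pi Z_0+\tau .
\]
The coordinates form a basis of its motive over $R[z]$, so $r=d=\nu$. Also $F=z$
on $D$. Thus $\dim V/V^I=\dim D^\circ=t_N(D^\circ)=\nu$.

As $F$ is scalar, $\Hd(E^{[k]})\simeq W_k$. Its dimension is at most that of
$\Lie(E^{[k]})^*_K$. The latter space is dual to the cokernel of $t+(\pi+t)Z_0$ on
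$(K[t]/t^{k+1})^\nu$. This cokernel has dimension one modulo $t$. It is therefore
cyclic over $K[t]/t^{k+1}$, and $\dim\Hd(E^{[k]})\le k+1$. This proves Theorem
\ref{sharpness}(1).

\subsection{A module of rank two}
Put
\[
U=\begin{pmatrix}\ep^2+\pi^2&\pi\ep\\ \pi\ep&\ep^2\end{pmatrix}
=\ep^2+\ep P_1+P_0,\qquad P_0,P_1\in\mathrm{Mat}_2(R).
\]
Define $E$ on pairs $(x,x')$ of column vectors of length two by
\[
\vp_z(x,x')=\bigl(\pi x+x',\ \pi x'-P_0x-P_1x'+x^{(q)}\bigr).
\]
In the motive we have $\ep x=x'$ and $\tau x=Ux$. The sequence
$x,\ep x,\ep^2x,\dots$ is unitriangular with respect to
$x,x',\tau x,\tau x',\dots$. So the two entries of $x$ form a basis over $R[z]$,
in which $\tau$ has the symmetric matrix $U$. Since $\det U=\ep^4$, the module $E$
is abelian of rank $2$ and dimension $4$. The matrix $U$ has rank one modulo
$\ep$, so $h=1$. Also $\bar U=z^2$. Hence every line in $D=L^2$ is a
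sub-isocrystal with $t_N=2$, and $\Hd(E)=\Fil^1D$ is a line.

We claim that every line in $D$ has $t_H\le1$. Put $u=\ep/\pi$, so that
$z=\pi(1+u)$ and $B^+=K[[u]]$. The matrix $z^{-2}\hat\sigma^n(U)$ is a polynomial
in $\pi^{q^n}/z$ over $\FF_q$ with constant term $1$. It is thus congruent to $1$
modulo $\pi^{q^n-1}R[[u]]$. By \eqref{xi}, $\xi=z^2\,\Gamma U^{-1}$ with
$\Gamma\in1+\pi\,\mathrm{Mat}_2(R[[u]])$.

The second column of $U^{-1}$ is $\pi^2\ep^{-4}(-u,1+u^2)^{\mathrm t}$, and $Q$
has length $4$. Therefore $Q$ is cyclic, generated by
\[
\ep^{-4}(\beta,1)^{\mathrm t},\qquad\text{where }\beta\in R[[u]]\text{ and }
\beta\equiv-u/(1+u^2)\pmod\pi .
\]
Suppose that a line $D'$ has $t_H(D')\ge2$. Then $\cP(D')$ contains
$\ep^{-2}(\beta,1)^{\mathrm t}$. So $D'$ is spanned by $(\alpha,1)^{\mathrm t}$
for some $\alpha\in L$ with
\[
\alpha(\pi)+\pi\,\alpha'(\pi)\,u\equiv\beta\pmod{u^2},
\]
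where $\alpha'=d\alpha/dz$. The constant term shows that $\alpha\in\FF_q[[z]]$.
The coefficient of $u$ is then divisible by $\pi$ on the left and is a unit on the
right. This contradiction proves the claim.

So no line in $D$ is weakly admissible, and in particular $\Hd(E)$ is not. Now let
$H$ be $\Hd(E)$ with any weakly admissible structure. If $\VV(H)$ were a
subquotient of the two-dimensional $V^\vee$, it would be a subrepresentation or a
quotient. By (C) there would be a nonzero morphism $H\to D$ or $D\to H$. By (B),
its image or its kernel would be a weakly admissible line in $D$. This proves
Theorem \ref{sharpness}(2).

\subsection{Failure of functoriality}
Let $\Lambda\in\mathrm{GL}_2(\FF_q)$ have irreducible characteristic polynomial.
Define $E_1$ on $\hG$ by $\vp_z=\pi+\tau^2$, and $E_2$ on $\hG^2$ by
$\vp_z=\pi+\Lambda\tau$. Both have rank two, and $D_2=D(E_2)$ is a simple
$z$-isocrystal with $t_N=2$. Let $E$ be the extension of $E_1$ by $E_2$ given by
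\[
\vp_z(x,y)=\bigl(\pi x+x^{q^2},\ \pi y+\Lambda y^{(q)}+(\pi x^q,0)^{\mathrm t}\bigr).
\]
It has $h=d=3$, so $e=3$. Its special fiber is a product. Hence
$D=D(E_1)\oplus D_2$, compatibly with $\rho$.

We claim that $X=\Fil^1D$ meets $D_2$ in a line. Let $\ell\in\omega(E_2)$ have
linear term $(1,0)$. Its $n$-th coefficient has valuation $-n$, by the recursion
in Lemma \ref{div}. Since $q^n\ge n+1$, the series
$m(x)=\pi^{-1}\ell\bigl((\pi x^q,0)^{\mathrm t}\bigr)$ lies in $M(E_1)$. Its image
in
\[
M(E_1)/(\pi,\ep)M(E_1)=\FF_q\{\tau\}/(\tau^2)
\]
is $\tau\neq0$. As $M(E_1)/\ep M(E_1)$ is free over $R$, it follows that
$m\notin\ep M(E_1)_K$. By Lemma \ref{div} there is $g\in\cL(E_1)$ with
$\ep g=-\pi m$. Then $g(x)+\ell(y)\in\omega(E)$, while $[g]\notin[\omega(E_1)]$.
So the projection of $X$ to $D(E_1)$ strictly contains the line $\Fil^1D(E_1)$,
and is all of $D(E_1)$. Since $\dim X=3$, the claim follows.

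The line $X\cap D_2$ corresponds to a line
$K\lambda_0\subset\Lie(E)_K^*=K^{1\times3}$. Choose
$S\in\mathrm{Mat}_{3\times2}(R)$ with left kernel $K\lambda_0$. Define $E'$ on
$\hG^3\times\hG^2$ by
\[
(w,w')\longmapsto\bigl(\vp_z(w)+Sw',\ \pi w'+w'^{(q)}\bigr).
\]
This is an extension of a product of two Carlitz modules by $E$, so it is abelian.
The restriction map $\Lie(E')^*_K\to\Lie(E)^*_K$ has image $K\lambda_0$. By
Proposition \ref{kappa}, the image of $\Hd(E')\to\Hd(E)$ is the sub-isocrystal
generated by $X\cap D_2$. This is $D_2$, because $D_2$ is simple.

Suppose that $\Hd(E')$ and $\Hd(E)$ had compatible weakly admissible structures
for which this map is a morphism. Since $e=3=\dim X$, the structure on $\Hd(E)$
must be the one given by $X\otimes\ep^{-1}$. By (B), the image $D_2$ would be a
weakly admissible strict sub-object. But $t_H(D_2)=1$ and $t_N(D_2)=2$. This
proves Theorem \ref{sharpness}(3).

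\end{document}
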